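\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sltwo}{\mathfrak{sl}_{2}}
\newcommand{\slthree}{\mathfrak{sl}_{3}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

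\title[Finite topological formula of the loop expansion]{Finite topological formula of the loop expansion of quantum knot invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito expressed the loop expansion of the colored Jones polynomials of a closed braid as an infinite, in general divergent, sum of traces of Lawrence's homological representations. We prove a finite formula, valid for every knot, every braid representative and every simple Lie algebra. It computes the $(k+1)$-loop term from the homology of configuration spaces of at most $2k+1$ points, whatever the rank and the number of strands. For $\sltwo$, and for every simple Lie algebra when $k=1$, already $k+1$ points suffice. For no simple Lie algebra do $k$ points suffice.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra with Weyl vector $\rho$. For a dominant weight $\lambda$ and an oriented knot $K$, let $J_{K,\lambda}(q)$ be the quantum invariant, divided by its value on the unknot. Put $q=e^{\hbar}$ and $z^{\mu}=q^{(\lambda+\rho,\mu)}$. By \cite{mm,bg} there is a unique series
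\[ CJ_K(z,\hbar)=\sum_{k\ge0}V_K^{(k)}(z)\hbar^{k}, \]
with coefficients formal power series in $\log z$, which specializes to $J_{K,\lambda}$ for every $\lambda$. This is the \emph{loop expansion}, and $V^{(k)}_K$ is its $(k+1)$-loop term. These terms are known to be rational functions \cite{ro1,kri}.

Suppose that $\g=\sltwo$ and that $K$ is the closure of an $n$-braid $\beta$ with exponent sum $e(\beta)$. Ito \cite[Theorem 3.1]{ito} gave the formula
\begin{equation}\label{eqn:ito}
CJ_K=\frac{(q/z)^{e(\beta)/2}}{z^{\frac12}-z^{-\frac12}}\sum_{m=0}^{\infty}\bigl(z^{\frac n2}q^{\frac{1-n-2m}{2}}-z^{-\frac n2}q^{\frac{n-1+2m}{2}}\bigr)\tr L_{n,m}(\beta)|_{x=q/z,\,d=-q},
\end{equation}
where $L_{n,m}$ is Lawrence's representation \cite{law} on the homology of the configuration space of $m$ points in the $n$-punctured disc. There are two difficulties with (\ref{eqn:ito}). Each loop term involves all $m$, and the sum need not converge. At $\hbar=0$ it is a multiple of $\sum_m\tr\Sym^mL_{n,1}(\beta)$. If $e(\beta)=0$, then $\det L_{n,1}(\beta)=1$, so this series diverges for every complex $z$, and also as a series in $z$ or in $z^{-1}$.

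Later topological formulas also use unboundedly many points. Martel \cite{ma} writes each colored Jones polynomial as a sum of Lefschetz numbers, in which the number of points grows with the color and with $n$. Martel and Willetts \cite{mw} obtain convergence, in a completed ring, by passing to a partial trace, which is an infinite sum of intersection pairings. Park \cite{pa} resums the loop expansion of a homogeneous braid closure as an infinite count of flow loops. On the algebraic side, Rozansky \cite{ro1,ro2} and Bar-Natan and van der Veen \cite{bv} compute each loop term by a finite Gaussian calculation, whose input is the list of crossings of a diagram. In higher rank, homological models of the braid representations are given in \cite{sv,bm}, and a state sum treatment of the leading term $V^{(0)}_K$ in \cite{na}.

Here we remove both difficulties, for all $\g$ (Theorem \ref{theorem:main}). At each order in $\hbar$ the generating function of the traces is rational, and (\ref{eqn:ito}) and its analogue for $\g$ hold for every braid representative once the sum is read as a value of this function. Moreover the function has a closed form, which involves at most $2k+1$ points at order $\hbar^k$. The Lie algebra enters only through structure constants that do not depend on $\beta$. For $\sltwo$ the closed form uses only $L_{n,1}(\beta),\dots,L_{n,k+1}(\beta)$ modulo $\hbar^{k+1}$.

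In Section \ref{sec:points} we ask how many points are really needed. Since $L_{n,2}$ is faithful \cite{big2,kra}, the meaningful question concerns finite jets of the representations at $q=1$. Let $p_{\g}(k)$ be the least number of points for which some finite jet determines $V^{(0)}_K,\dots,V^{(k)}_K$. For $k\ge1$ we prove
\[ p_{\sltwo}(k)=k+1,\qquad p_{\g}(1)=2,\qquad k+1\le p_{\g}(k)\le 2k+1. \]
Thus for the colored Jones polynomials our formula is optimal at every order. We do not determine $p_{\g}(k)$ when both $k$ and the rank are at least two.

Several tools come from earlier work. Perturbing around the Burau representation and resolving finite dimensional modules by Verma modules are ideas of Rozansky \cite{ro1,ro2}; for the latter see also \cite{ma}. Degree bounds on the logarithm of a generating function are used in \cite{bv}. Braid representations attached to a braided Hopf algebra with an automorphism are studied in \cite{gk}. Propositions \ref{prop:quantum} and \ref{prop:homology} are versions of known identifications \cite{sv,koh,bm}, which we prove in the normalization we need.

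\section{A topological description of generic quantum $\g$ representations}

Short roots have $(\alpha,\alpha)=2$. The simple roots are $\alpha_i$, the Weyl group is $W$, and products over $\alpha$ run over the positive roots. The variables $t,x,z$ are multiplicative, so $t^{\mu+\nu}=t^{\mu}t^{\nu}$, and $t=q^{\mu}$ means that $t^{\nu}=q^{(\mu,\nu)}$ for all $\nu$. Braids act from the left.

\subsection{Shuffle algebras and quantum representations}

Fix units $x_i$ and $q_{ij}=q_{ji}$ $(1\le i,j\le s)$ in a commutative ring. Let $\chi$ be the bicharacter of $\Z^s$ given by the $q_{ij}$. The \emph{shuffle algebra} $\Sh$ has as a basis the words in the letters $1,\dots,s$, with the obvious degree $|\cdot|$ in $\Z^s$. The product $\sm$ of two words is the sum of their shuffles, with a factor $q_{ij}$ whenever a letter $j$ of the second word precedes a letter $i$ of the first. The coproduct $\Delta a=a'\otimes a''$ cuts a word in two in all possible ways. This is a braided Hopf algebra: $\Delta$ is multiplicative for $(a\otimes b)(c\otimes d)=\chi(|b|,|c|)\,ac\otimes bd$. The antipode is
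\begin{equation}\label{eqn:S}
S(i_1\cdots i_r)=(-1)^r\prod_{a<b}q_{i_ai_b}\cdot i_r\cdots i_1 .
\end{equation}
Let $\varepsilon$ be the counit, and let $\phi$ be multiplication by $x^{\nu}$ in degree $\nu$.

For a graded Hopf subalgebra $A\subset\Sh$, let $\sigma_i$ act on the factors $i-1,i,i+1$ of $A^{\otimes(n-1)}$ by
\begin{equation}\label{eqn:action}
\sigma_i(a\otimes b\otimes c)=a'\otimes\phi\bigl(a''S(b)\bigr)c'\otimes c'' ,
\end{equation}
omitting $a$ if $i=1$ and $c$ if $i=n-1$. This is the composite of $b\mapsto\phi S(b)$, $a\otimes b\mapsto a'\otimes\phi(a'')b$ and $b\otimes c\mapsto bc'\otimes c''$. The last two maps are inverted by replacing $a''$ with $S(a'')$ and $c'$ with $S(c')$. Hence $\sigma_i^{\pm1}$ is built from $\sm,\Delta,S^{\pm1},\phi^{\pm1}$. The braid relations will follow from Proposition \ref{prop:homology}.

Let $\sB(x)$ be the reduced Burau representation, in which $\sigma_i$ acts by
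\begin{equation}\label{eqn:burau}
y_{i-1}\mapsto y_{i-1}+xy_i,\qquad y_i\mapsto-xy_i,\qquad y_{i+1}\mapsto y_i+y_{i+1}
\end{equation}
and fixes the other basis vectors. Our matrix convention is $\sB y_j=\sum_i\sB_{ij}y_i$.

\begin{lemma}\label{lemma:classical}
If all $q_{ij}=1$, then braids act on $A^{\otimes(n-1)}$ by algebra automorphisms. On the indecomposables of degree $\nu$ they act by copies of $\sB(x^{\nu})$.
\end{lemma}
\begin{proof}
Now $A$ is commutative, so $\sm,\Delta,S,\phi$ are algebra maps. Modulo decomposables $\Delta a=a\otimes1+1\otimes a$ and $Sa=-a$, which turns (\ref{eqn:action}) into (\ref{eqn:burau}).
\end{proof}

For the Lie algebra $\g$ we take one letter for each simple root, $q_{ij}=q^{(\alpha_i,\alpha_j)/2}$, and the ring $R=\C[x_i^{\pm1}][[\hbar]]$. The shuffle algebra is the graded dual of the free algebra. Let $A_{\g}\subset\Sh$ be the annihilator of the ideal of quantum Serre relations. The quotient by this ideal is a braided Hopf algebra and a flat deformation of $U(\mathfrak n)$ \cite{lu}. So $A_{\g}$ is a Hopf subalgebra, and $A_{\g}/\hbar A_{\g}$ is a polynomial ring with one generator $y_{\alpha}$ of degree $\alpha$ for each positive root. Define
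\[ Z_{\beta}(t;x)=\sum_{\nu}t^{\nu}\tr\bigl(\beta\mid(A_{\g}^{\otimes(n-1)})_{\nu}\bigr). \]

We use the conventions of \cite{ito} for $U_{\hbar}(\g)$. Thus $K_i$ acts on weight $\mu$ by $q^{(\alpha_i,\mu)/2}$ and $\Delta E_i=E_i\otimes K_i+1\otimes E_i$. The universal $R$-matrix $\mathcal R$ is the product of $q^{(\cdot,\cdot)/2}$ and an element of $1+\sum_{\nu>0}U^+_{\nu}\otimes U^-_{-\nu}$. Let $M_{\lambda}$ be the dual Verma module over $\C((\hbar))$ with integral highest weight $\lambda$. Put $\sR=q^{-(\lambda,\lambda)/2}T\mathcal R$, where $T$ is the flip.

\begin{proposition}\label{prop:quantum}
Let $B_n$ act on $M_{\lambda}^{\otimes n}$ by $\sR$. At $x=q^{-\lambda}$, the representation $(A_{\g}^{\otimes(n-1)})_{\nu}$ embeds in the null vectors of weight $n\lambda-\nu$, and
\[ \sum_{\nu}t^{\nu}\tr\bigl(\beta\mid(M_{\lambda}^{\otimes n})_{n\lambda-\nu}\bigr)=\frac{Z_{\beta}(t;q^{-\lambda})}{\prod_{\alpha}(1-t^{\alpha})}. \]
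\end{proposition}
\begin{proof}
Write $A=A_{\g}$. Let $\sd_i$ delete the first letter of a word if it is $i$, and kill the word otherwise. On tensor products put $\sd_i(a\otimes b)=\sd_ia\otimes b+\chi(\alpha_i,|a|)\,a\otimes\sd_ib$.

The elements $\tilde E_i=E_iK_i^{-1}$ satisfy the same relations as the $E_i$, and $M_{\lambda}$ is the graded dual of the algebra they generate. So $M_{\lambda}\cong A$, with $\tilde E_i$ acting as $\sd_i$. Let $\kappa=q^{-(\lambda,\nu)/2}$ in degree $\nu$, so that $\kappa^2=\phi$. Since $\Delta\tilde E_i=\tilde E_i\otimes1+K_i^{-1}\otimes\tilde E_i$, the isomorphism $1\otimes\kappa\otimes\dots\otimes\kappa^{n-1}\colon M_{\lambda}^{\otimes n}\to A^{\otimes n}$ carries $\tilde E_i$ to $\sd_i$. Then $\sR$ becomes an endomorphism of $A\otimes A$ that commutes with the $\sd_i$. The shape of $\mathcal R$ gives $(\varepsilon\otimes1)\sR=\phi\otimes\varepsilon$. We claim that
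\begin{equation}\label{eqn:RS}
\sR\bigl(aS(b')\otimes b''S(c)\bigr)=a'S(u')\otimes u''S(c''),\qquad\text{where } u=\phi(a''S(b))c'.
\end{equation}

Let $A^{\circ}$ be $A$ with all $\sd_i$ acting by zero. The following maps commute with the $\sd_i$:
\begin{gather*}
\sm\colon A\otimes A\to A,\qquad \Delta\colon A\to A\otimes A^{\circ},\\
A^{\circ}\to A\otimes A,\ b\mapsto S(b')\otimes b'',\qquad A\to A^{\circ}\otimes A,\ S(c)\mapsto c'\otimes S(c'').
\end{gather*}
For the first two this is immediate. For the others use $\sd_iS(wj)=-\delta_{ij}\chi(\alpha_i,|w|)S(w)$, where $wj$ is a word ending in $j$; this follows from (\ref{eqn:S}). Hence the difference $f$ of the two sides of (\ref{eqn:RS}), as a function of $a\otimes b\otimes S(c)\in A\otimes A^{\circ}\otimes A$, commutes with the $\sd_i$. Also $(\varepsilon\otimes1)f=0$, since both sides give $\phi(aS(b))\varepsilon(c)$. A nonzero value of $f$ of least degree would be killed by all $\sd_i$. Its terms with the shortest first factor would be killed by all $\sd_i\otimes1$ and by $\varepsilon\otimes1$, which is impossible. This proves (\ref{eqn:RS}).

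The endomorphism
\[ \Psi(b_0\otimes\dots\otimes b_{n-1})=b_0S(b_1')\otimes b_1''S(b_2')\otimes\dots\otimes b_{n-1}'' \]
of $A^{\otimes n}$ is a composite of the invertible maps $b\otimes c\mapsto bS(c')\otimes c''$. By (\ref{eqn:RS}) it turns the action by $\sR$ into the action (\ref{eqn:action}) with an additional factor $b_0$. This action does not increase the degree of $b_0$, and the part which preserves that degree is $1\otimes\beta$. The trace formula follows. Finally, the $\sd_i$ kill $\Psi(1\otimes A^{\otimes(n-1)})$, by the first and third maps above.
\end{proof}

\subsection{Homological representations from ordered configuration spaces}

Let $D_n\subset\C$ be a large closed disc with the points $1,\dots,n$ removed. Let $X_p$ be the space of $p$-tuples $(w_1,\dots,w_p)$ of distinct points of $D_n$. Put
\[ \bL_p=\Z[x_a^{\pm1},q_{ab}^{\pm1}]\quad(1\le a,b\le p,\ a\ne b,\ q_{ab}=q_{ba}), \]
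and let $I\subset\bL_p$ be the ideal generated by the $q_{ab}-1$. To a path between real configurations assign the monomial $\prod_ax_a^{l_a}\prod_{a<b}q_{ab}^{l_{ab}}$. Here $\pi l_{ab}$ is the change of $\arg(w_a-w_b)$, and $l_a$ counts with sign the passages of $w_a$ below a puncture from left to right. These monomials define a rank one local system on $X_p$, trivialized over the real configurations. The same rule applies when the punctures move, so $B_n$ acts on the locally finite homology $H_p^{lf}(X_p;\bL_p)$.

An \emph{arrangement} is a list $u=(u_1|\cdots|u_{n-1})$ of words which together contain each of $1,\dots,p$ once. It defines a cell $[u]$, consisting of the configurations in which the points named by $u_i$ lie in this order in the interval $(i,i+1)$. We orient all cells by $dw_1\wedge\dots\wedge dw_p$. Their classes are linearly independent, because products of $p$ disjoint vertical chords give dual classes. Let $\cH_p$ be their span. It is free of rank $p!\binom{n+p-2}{p}$.

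Let $\Sh_p$ be the shuffle algebra over $\bL_p$ on $p$ letters, with $q_{aa}=1$. We identify $[u]$ with $u_1\otimes\dots\otimes u_{n-1}\in\Sh_p^{\otimes(n-1)}$.

\begin{proposition}\label{prop:homology}
The braid group preserves $\cH_p$ and acts on it by (\ref{eqn:action}).
\end{proposition}
\begin{proof}
Turn the segment $[i,i+1]$ counterclockwise about its midpoint through an angle $\theta$, keeping the two adjacent segments straight. The real axis becomes a zigzag, which folds flat at $\theta=\pi$. The moving cell, with the collisions at $\theta=\pi$ removed, is a locally finite chain. It gives a homology between $\sigma_i[u]$ and a sum of real cells.

In the limit, a final part of $u_{i-1}$, the reverse of $u_i$ and an initial part of $u_{i+1}$ are shuffled in $(i,i+1)$. Each letter of $u_i$ changes the orientation by a sign. The vector from a point of the zigzag to a later one is a nonnegative combination of the directions of the segments. So its argument changes by $\pi$ if the order of the two points is reversed in the limit, and by $0$ otherwise. Hence each reversed pair $a,b$ contributes $q_{ab}$. For the same reason a point passes below a puncture exactly when it overtakes a later puncture. This happens once for the points of $u_i$ and of the final part of $u_{i-1}$, and for no others. These are the coefficients in (\ref{eqn:action}).
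\end{proof}

Renaming letters and specializing variables transfers the braid relations to any shuffle algebra. For $\sltwo$ there is one letter $y$, and $A_{\g}^{\otimes(n-1)}$ has the basis $y_1^{a_1}\cdots y_{n-1}^{a_{n-1}}$. Its part of degree $m$ arises from $\cH_m$ by forgetting the labels of the points. A transposition of two points reverses orientation, so this is Lawrence's representation $L_{n,m}$ with $d=-q$, and the monomials are multiforks. In terms of Gaussian binomials, with $\binom21_q=1+q$,
\begin{equation}\label{eqn:lawrence}
\sigma_i(y_{i-1}^ay_i^by_{i+1}^c)=(-x)^bq^{\binom b2}\sum_{r,s}\binom ar_q\binom cs_qx^r\,y_{i-1}^{a-r}y_i^{r+b+s}y_{i+1}^{c-s}.
\end{equation}
Thus $Z_{\beta}=\sum_mt^m\tr L_{n,m}(\beta)$ in this case.

\subsection{Expansion of quantum representations by homological representations}

Let $\bar A=\ker\varepsilon$. For an arrangement $v$ of $p$ letters, let $\sm_v\colon\bar A^{\otimes p}\to A^{\otimes(n-1)}$ multiply the factors in the order given by the words of $v$. Call $u$ \emph{standard} if its letters increase from left to right. For such $u$, let $\Delta_u\colon A^{\otimes(n-1)}\to\bar A^{\otimes p}$ cut the $i$-th factor into as many pieces of positive degree as $u_i$ has letters. Empty words correspond to the unit and the counit. An element of $\bL_p$ acts on $A_{\nu_1}\otimes\dots\otimes A_{\nu_p}$ through
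\[ x_a\mapsto x^{\nu_a},\qquad q_{ab}\mapsto\chi(\nu_a,\nu_b). \]
So one point of $X_p$ may carry an arbitrary degree. This is what will make our bounds independent of $\g$.

\begin{proposition}\label{prop:expansion}
For each $\beta\in B_n$ there are unique matrices $C_p(\beta)=(c_{vu})$ over $\bL_p$, with $u$ standard and $v$ arbitrary, such that for every $A$ the action of $\beta$ on $A^{\otimes(n-1)}$ is
\begin{equation}\label{eqn:T}
\sum_{p\ge0}T_p(\beta),\qquad T_p(\beta)=\sum_{u,v}\sm_v\,c_{vu}\,\Delta_u .
\end{equation}
They are obtained recursively from the homological action by solving, in $\cH_p$,
\begin{equation}\label{eqn:recursion}
\sum_vc_{vu}\,\sm_v(1\otimes2\otimes\dots\otimes p)=\beta[u]-\sum_{r<p}T_r(\beta)[u],
\end{equation}
where $1,\dots,p$ are the one-letter words. There is a constant $c(p)$, independent of $n$, such that $C_p(\beta)$ modulo $I^N$ depends only on the action of $\beta$ on $\cH_1,\dots,\cH_p$ modulo $I^{N+c(p)}$.
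\end{proposition}
\begin{proof}
Consider all families of maps $A^{\otimes r}\to A^{\otimes r'}$ of the form (\ref{eqn:T}), with coefficients independent of $A$. They include the identity, $\sm$, $\Delta$ and $\phi^{\pm1}$. They include $S$ and $S^{-1}$ by Takeuchi's formula \cite{ta}, applied to $A$ and to its braided opposite:
\[ S=\sum_p(-1)^p\,\sm_{1\cdots p}\,\Delta_{1\cdots p},\qquad S^{-1}=\sum_p(-1)^p\,\sm_{p\cdots1}\prod_{a<b}q_{ab}^{-1}\,\Delta_{1\cdots p}. \]
They are closed under tensor product. They are also closed under composition. Indeed, the bialgebra axiom rewrites $\Delta_u\sm_v\colon\bar A^{\otimes p}\to\bar A^{\otimes p'}$ as a finite sum of maps which cut into at least $\max(p,p')$ pieces, multiply by values of $\chi$ on pairs of distinct pieces, and take products. This proves existence.

Applying (\ref{eqn:T}) to $[u]\in\Sh_p^{\otimes(n-1)}$ gives (\ref{eqn:recursion}). The matrix $\Omega$ of $[v]\mapsto\sm_v(1\otimes\dots\otimes p)$ is polynomial in the $q_{ab}$ and is the identity at $q_{ab}=0$. So $\det\Omega\neq0$, and the solution is unique. Moreover $\Omega$ is block diagonal, with blocks from a finite list which depends only on $p$. The $I$-adic order is a valuation on $\bL_p$, so inverting a block loses at most the order of its determinant. The last assertion follows by induction on $p$.
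\end{proof}

\subsection{Symbols of quantum representations}

From now on $A=A_{\g}$. Lift the generators $y_{\alpha}$ to homogeneous elements of $A$ and order them. The ordered monomials form a basis. This identifies each tensor power of $A$, as an $R$-module, with a commutative polynomial ring $R[y]$. The variables of $A^{\otimes(n-1)}$ are written $y_{\alpha,i}$.

Let $P\colon R[y]\to R[\tilde y]$ be a linear map between graded polynomial rings which preserves degrees and has $P(1)=1$. Its \emph{symbol} is $P(e^{\eta\cdot y})$, where $\eta$ is a set of dual variables. Write
\[ \log P(e^{\eta\cdot y})=\sum_{j\ge0}\ \sum_{a,b\ge1}\hbar^j\Phi_{j,a,b}, \]
where $\Phi_{j,a,b}$ is free of $\hbar$ and has ordinary degree $a$ in $\eta$ and $b$ in $\tilde y$. We picture $\Phi_{j,a,b}$ as a vertex of order $j$ with $a$ inputs and $b$ outputs. Call $P$ \emph{admissible} if $\Phi_{j,a,b}=0$ whenever $a>j+1$.

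\begin{lemma}\label{lemma:adm}
The following maps are admissible.
\begin{enumerate}
\item Tensor products and composites of admissible maps.
\item The map $y^{\mathbf a}\mapsto q^{Q(\mathbf a)}y^{\mathbf a}$, for a polynomial $Q$ of degree at most two with $Q(0)=0$.
\item The map $y^{\mathbf a}\mapsto b_1^{a_1}\cdots b_r^{a_r}$, for homogeneous elements $b_i$ of positive degree in $A'=A$ or in the braided algebra $A'=A\otimes A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Under tensor product the logarithms add. The symbol of $P'P$ is obtained from that of $P$ by replacing $\tilde y$ with $\partial/\partial\tilde\eta$, applying the result to the symbol of $P'$, and putting $\tilde\eta=0$. So it is a sum over graphs in which all outputs of vertices of $P$ are matched with all inputs of vertices of $P'$. Its logarithm is the sum over the connected graphs. A connected graph with $r$ vertices of total order $j$ has at most $j+r$ inputs, and at least $r-1$ of them are matched. At most $j+1$ remain.

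(2) Put $D_i=y_i\partial/\partial y_i$. The logarithm $F$ of the symbol satisfies $\partial F/\partial\hbar=e^{-F}Q(D)e^F$. The right side is a linear combination of the $D_iF$, $D_iD_lF$ and $D_iF\,D_lF$. The bound follows by induction on $j$.

(3) Let $y_1,\dots,y_l$ be the ordered generators of $A'$. Every endomorphism of $A'=R[y]$ is uniquely a sum $\sum_{\mathbf c}f_{\mathbf c}\partial_y^{\mathbf c}$. Let $\cD_k$ be the ring of those for which $\hbar^{\min(k,|\mathbf c|)}$ divides $f_{\mathbf c}$ for all $\mathbf c$. For $b\in A'$ and $0\le s\le l$ define, using the product of $A'$,
\[ \iota_s(b)\,y^{\mathbf a}=y_1^{a_1}\cdots y_s^{a_s}\,b\,y_{s+1}^{a_{s+1}}\cdots y_l^{a_l}. \]
We show by induction on $k$ that all $\iota_s(b)$ lie in $\cD_k$. The case $k=0$ is trivial. The $j$-fold commutator $b^{[j]}=[\cdots[b,y_s],\dots,y_s]$ is divisible by $\hbar^j$, and
\[ \iota_{s-1}(b)=\sum_{j\ge0}\iota_s(b^{[j]})\,\partial_{y_s}^j/j!. \]
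So the claim for $k$ gives $\iota_{s-1}(b)-\iota_s(b)\in\cD_{k+1}$. Since $\iota_s(y_s)$ is commutative multiplication by $y_s$, we get $\iota_0(y_s)\in\cD_{k+1}$. Since $\iota_0$ is an algebra map, $\iota_0(b)\in\cD_{k+1}$ for all $b$, and then $\iota_s(b)\in\cD_{k+1}$.

Thus left multiplication has the form $\iota_0(b)=\sum g_{\mathbf c}(\hbar\partial_y)^{\mathbf c}$ with $g_{\mathbf c}\in R[y]$. The symbol in question is $e^{\eta_1\iota_0(b_1)}\cdots e^{\eta_r\iota_0(b_r)}1$. Its logarithm $F$ satisfies
\[ \partial F/\partial\eta_1=e^{-F}\iota_0(b_1)e^F=\sum g_{\mathbf c}(\hbar\partial_y+\hbar\partial_yF)^{\mathbf c}\,1 . \]
We must show that the part of $F$ of degree $a$ in $\eta$ is divisible by $\hbar^{a-1}$. If this holds up to degree $a$, then the right side is divisible by $\hbar^a$ in degree $a$. This settles the terms of degree $a+1$ which contain $\eta_1$. The other terms are covered by induction on $r$.
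\end{proof}

\begin{proposition}\label{prop:adm}
Every braid acts on $A^{\otimes(n-1)}$ by an admissible map. Its vertices $\Phi_{j,a,b}$ with $j+b\le r$ are the same as those of $T_0(\beta)+\dots+T_r(\beta)$.
\end{proposition}
\begin{proof}
The maps $\sm$, $\Delta$ and $\phi^{\pm1}$ are of the type in Lemma \ref{lemma:adm} (3). Since $S^{\pm1}(ab)=\chi(|a|,|b|)^{\pm1}S^{\pm1}(b)S^{\pm1}(a)$, the maps $S^{\pm1}$ are composites of types (2) and (3). This proves the first assertion.

Let $\fm=(\hbar,y)\subset R[y]$. The commutator of two generators of $A$ lies in $\hbar\bar A$. So reordering a product of generators never lowers the number of factors plus the power of $\hbar$. Hence $\sm_v$ and $T_p(\beta)$ take values in $\fm^p$. The two symbols therefore agree modulo $\fm^{r+1}$, and so do their logarithms.
\end{proof}

\section{A finite topological formula for the loop expansion}

Fix $\beta\in B_n$ and $k\ge0$. Let $\sB_{\alpha}$ be the Burau matrix of $\beta$ at $x^{\alpha}$, and put $G_{\alpha}=t^{\alpha}(1-t^{\alpha}\sB_{\alpha})^{-1}$. For a polynomial $f(y,\eta)$ define
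\[ \langle f\rangle=\exp\Bigl(\sum_{\alpha,i,j}(G_{\alpha})_{ij}\frac{\partial^2}{\partial\eta_{\alpha,i}\,\partial y_{\alpha,j}}\Bigr)f\,\Big|_{y=\eta=0}. \]
Take the vertices of $T_0(\beta)+\dots+T_{2k+1}(\beta)$, and let $\Phi$ be the sum of the $\hbar^j\Phi_{j,a,b}$ with
\[ j\le k,\qquad a\le j+1,\qquad b\le k+1,\qquad(j,a,b)\ne(0,1,1). \]
By (\ref{eqn:recursion}), the polynomial $\Phi$ is computed from the action of $\beta$ on $\cH_1,\dots,\cH_{2k+1}$.

\begin{theorem}\label{theorem:main}
Let $\g$ be a simple Lie algebra and let $\beta\in B_n$.
\begin{enumerate}
\item Modulo $\hbar^{k+1}$,
\begin{equation}\label{eqn:finite}
Z_{\beta}(t;x)\equiv\frac{1}{\prod_{\alpha}\det(1-t^{\alpha}\sB_{\alpha})}\sum_{r=0}^{2k}\frac{\langle\Phi^r\rangle}{r!}.
\end{equation}
The coefficient of $\hbar^k$ is a rational function with denominator $\prod_{\alpha}\det(1-t^{\alpha}\sB_{\alpha})^{3k+1}$.
\item For $\g=\sltwo$ one may define $\Phi$ by the vertices of $\bigoplus_{m\le k+1}L_{n,m}(\beta)$, and replace $3k+1$ by $2k+1$.
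\item If the closure of $\beta$ is a knot $K$, then these rational functions are regular at $t=x=1$, and
\begin{equation}\label{eqn:main}
CJ_K(z,\hbar)=\frac{\bigl(z^{-\rho}q^{(\rho,\rho)}\bigr)^{e(\beta)}}{\sum_{w\in W}(-1)^wz^{w\rho}}\sum_{w\in W}(-1)^wz^{nw\rho}q^{(1-n)(w\rho,\rho)}\,Z_{\beta}(q^{-w\rho};q^{\rho}z^{-1}).
\end{equation}
\end{enumerate}
\end{theorem}

For $\sltwo$, formula (\ref{eqn:main}) is (\ref{eqn:ito}) with the two sums $\sum_mq^{\mp m}\tr L_{n,m}(\beta)$ evaluated by (\ref{eqn:finite}).

\begin{proof}
(1) The symbol of $\beta$ is $\sum_{\mathbf a}\eta^{\mathbf a}\beta(y^{\mathbf a})/\mathbf a!$. So $Z_{\beta}$ is obtained from it by the rule $y^{\mathbf b}\eta^{\mathbf a}\mapsto\delta_{\mathbf a\mathbf b}\,\mathbf a!\,t^{|y^{\mathbf a}|}$. This rule counts the matchings of the factors $y_{\alpha,i}$ with the factors $\eta_{\alpha,i}$, each pair having weight $t^{\alpha}$. Hence $Z_{\beta}$ is the sum over all closed directed graphs made of the vertices of $\beta$, with the usual symmetry factors. The sum is finite in each degree in $t$ and $\hbar$.

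By Lemma \ref{lemma:classical} the vertex $\Phi_{0,1,1}$ is given by the matrices $\sB_{\alpha}$. The components containing only this vertex are cycles. Together they contribute the factor
\[ \exp\sum_{\alpha}\sum_{l\ge1}\frac{\tr(t^{\alpha}\sB_{\alpha})^l}{l}=\prod_{\alpha}\det(1-t^{\alpha}\sB_{\alpha})^{-1}. \]
In the other components we erase these vertices, and give each edge the weight $t^{\alpha}+t^{2\alpha}\sB_{\alpha}+\dots=G_{\alpha}$. Consider one of the resulting graphs, of total order at most $k$. It has as many inputs as outputs. Summing over its vertices and using Proposition \ref{prop:adm}, we get
\begin{equation}\label{eqn:count}
\sum(b-1)=\sum(a-1)\le\sum j\le k .
\end{equation}
Every vertex has $j+b-1\ge1$. So there are at most $2k$ vertices and at most $3k$ edges. Every vertex also has $j\le k$ and $b\le k+1$. Hence $j+b\le2k+1$, and by Proposition \ref{prop:adm} it is a term of $\Phi$. The graphs with $r$ vertices add up to $\langle\Phi^r\rangle/r!$.

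(2) Now $a=b$ at every vertex, and the vertices with $a\le k+1$ depend only on the action in degrees at most $k+1$. Each remaining vertex has $j\ge1$. So there are at most $k$ vertices and $2k$ edges.

(3) The permutation of $\beta$ is an $n$-cycle, so $\det(1-\sB(1))=n$. This gives regularity.

For a module $X$ in the category $\mathcal O$, let $B_n$ act on $X^{\otimes n}$ by $T\mathcal R$ and put
\[ \mathrm{ch}(X)=\sum_{\mu}t^{-\mu}\tr\bigl(\beta\mid(X^{\otimes n})_{\mu}\bigr). \]
This is additive on exact sequences $0\to X'\to X\to X''\to0$. Indeed, filter $X^{\otimes n}$ by the number of factors $X'$. The associated graded module is the sum of all tensor words in $X'$ and $X''$, and an $n$-cycle fixes only the two constant words.

Let $\lambda$ be dominant, let $V_{\lambda}$ be the simple module, and put $\Lambda=\lambda+\rho$. Weyl's formula says that $[V_{\lambda}]=\sum_w(-1)^w[M_{w\Lambda-\rho}]$ in the Grothendieck group. All these modules have the same twist $\vartheta=q^{((\Lambda,\Lambda)-(\rho,\rho))/2}$. Put $D=t^{-\rho}\prod_{\alpha}(1-t^{\alpha})$ and, for any integral weight $\Lambda$,
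\[ F_{\Lambda}=q^{-e(\beta)(\Lambda-\rho,\rho)}\,t^{(n-1)\rho}\,Z_{\beta}(t;q^{\rho-\Lambda}). \]
Additivity and Proposition \ref{prop:quantum} give
\begin{equation}\label{eqn:bgg}
\vartheta^{-e(\beta)}D\,\mathrm{ch}(V_{\lambda})=\sum_w(-1)^wt^{-nw\Lambda}F_{w\Lambda}.
\end{equation}
By (1), each $\hbar$-coefficient of $F_{\Lambda}$ is a polynomial in $\Lambda$, whose coefficients are rational in $t$ and regular at $t=1$. So (\ref{eqn:bgg}) is an identity of rational functions at each order in $\hbar$.

Let $u\in W$ act by $t^{\mu}\mapsto t^{u\mu}$. Since $\beta$ is an endomorphism of the semisimple module $V_{\lambda}^{\otimes n}$, the sum $\mathrm{ch}(V_{\lambda})$ is a combination of characters. So the left side of (\ref{eqn:bgg}) is anti-invariant, which means that
\[ \sum_w(-1)^wt^{-nw\Lambda}\bigl(u(F_{u^{-1}w\Lambda})-F_{w\Lambda}\bigr)=0 . \]
Replace $\Lambda$ by $l\Lambda$, for $l=1,2,\dots$. At each order in $\hbar$ we get a relation among the $l$-th powers of the distinct monomials $t^{-nw\Lambda}$, with coefficients polynomial in $l$. Such a relation is trivial. The term $w=u$ gives the functional equation
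\begin{equation}\label{eqn:functional}
u(F_{\Lambda})=F_{u\Lambda}.
\end{equation}
Hence the right side of (\ref{eqn:bgg}) is $\sum_w(-1)^ww(t^{-n\Lambda}F_{\Lambda})$.

By regularity we may now put $t=q^{-\rho}$. Then $\vartheta^{-e(\beta)}\mathrm{ch}(V_{\lambda})$ becomes $J_{K,\lambda}$ times the quantum dimension of $V_{\lambda}$. So the left side of (\ref{eqn:bgg}) becomes $J_{K,\lambda}\sum_w(-1)^wz^{w\rho}$, where $z=q^{\Lambda}$. The right side becomes the numerator of (\ref{eqn:main}). A power series in $\log z$ and $\hbar$ is determined by these specializations, so (\ref{eqn:main}) follows.
\end{proof}

\begin{example}[The first two terms for $\sltwo$]
Let $\dot L$ be the $\hbar$-derivative of $L_{n,2}(\beta)$ at $\hbar=0$, with $x$ fixed. For $k=1$ formula (\ref{eqn:finite}) reads
\[ Z_{\beta}(t;x)=\frac{1+\hbar\tr(\dot L\cdot\Sym^2G)}{\det(1-t\sB)}+O(\hbar^2),\qquad G=t(1-t\sB)^{-1}. \]
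The leading term gives the Melvin--Morton--Rozansky formula $V_K^{(0)}=1/\Delta_K$, as in \cite{ito}. The next term requires one derivative of the Lawrence--Krammer--Bigelow matrix.
\end{example}

\begin{example}[A divergent representative of the unknot]
Let $\beta=\sigma_1\sigma_2^{-1}$ and $s=x+1+x^{-1}$. By (\ref{eqn:lawrence}) we have $\det(1-t\sB)=1+(s-2)t+t^2$, and $\tr(\dot L\cdot\Sym^2G)=(x-x^{-1})/s$ at $t=1$. Thus $Z_{\beta}(q^{\mp1};x)=s^{-1}\bigl(1\pm\hbar+\hbar(x-x^{-1})/s\bigr)+O(\hbar^2)$. With $x=q/z$, formula (\ref{eqn:main}) gives
\[ \frac{q^{\frac12}x^{-\frac32}Z_{\beta}(q^{-1};x)-q^{-\frac12}x^{\frac32}Z_{\beta}(q;x)}{q^{\frac12}x^{-\frac12}-q^{-\frac12}x^{\frac12}}=1+O(\hbar^2), \]
although the series (\ref{eqn:ito}) diverges.
\end{example}

There is also a finite formula which uses only traces.

\begin{corollary}
For $\g=\sltwo$ and $k\ge1$, the term $V_K^{(k)}$ is determined by $n$ and the traces $\tr L_{n,m}(\beta)$ modulo $\hbar^{k+1}$ with $m\le2k(n-1)$.
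\end{corollary}
\begin{proof}
These traces determine $\det(1-t\sB)$, and hence $e(\beta)$. The entries of $\det(1-t\sB)G$ have degree at most $n-1$ in $t$. So $\det(1-t\sB)^{2k+1}Z_{\beta}$ is a polynomial of degree at most $2k(n-1)$ modulo $\hbar^{k+1}$.
\end{proof}

\section{The number of points and the loop degree}\label{sec:points}

Say that two $n$-braids are \emph{$(p,N)$-equivalent} if they act in the same way on $\cH_1,\dots,\cH_p$ modulo $I^N$. Let $p_{\g}(k)$ be the least $p$ with the following property: for each $n$ there is $N$ such that $(p,N)$-equivalent $n$-braids which close to knots have the same $CJ_K$ modulo $\hbar^{k+1}$. The Burau matrix determines $e(\beta)$. So Theorem \ref{theorem:main} and Proposition \ref{prop:expansion} give
\[ p_{\g}(k)\le2k+1,\qquad p_{\sltwo}(k)\le k+1, \]
with $N$ depending only on $k$.

\subsection{A lower bound from the kernel of the Burau representation}

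Let $H$ be the Burau module over $\C(x)$. The next lemma is well known.

\begin{lemma}\label{lemma:dense}
The image of $B_n$ is Zariski dense in $\GL(H)$.
\end{lemma}
\begin{proof}
Write $\sigma_i=1+y_i\otimes\xi_i$ and $E_{ij}=y_i\otimes\xi_j$. The $\xi_i$ form a basis of $H^*$, since $\det(\xi_i(y_j))=\pm(1+x+\dots+x^{n-1})$. The Lie algebra of the closure contains $E_{ii}$, because $-x$ has infinite order. It contains $[E_{ii},E_{i+1,i+1}]=E_{i,i+1}-xE_{i+1,i}$. A second bracket with $E_{ii}$ shows that it contains $E_{i,i+1}+xE_{i+1,i}$. Further brackets with the $E_{jj}$ give all $E_{ij}$.
\end{proof}

Let $\Gamma_j\subset B_n$ be the group of braids which act trivially on all $L_{n,m}$ modulo $\hbar^j$. By Lemma \ref{lemma:classical}, $\Gamma_1$ is the kernel of the Burau representation. An element $g\in\Gamma_j$ acts as $1+\hbar^jh+O(\hbar^{j+1})$. By Proposition \ref{prop:adm}, $h$ is a differential operator on $\Sym H$ of order at most $j+1$. Its part of order $j+1$ is a polynomial of bidegree $(j+1,j+1)$ in $(y,\eta)$.

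Let $Y_j$ be the space of polynomials of bidegree $(j,j)$ modulo the multiples of $\eta\cdot y$. It is the absolutely irreducible $\GL(H)$-module of highest weight $(j,0,\dots,0,-j)$. We obtain a homomorphism
\[ s_j\colon\Gamma_j\to Y_{j+1} \]
which is equivariant for conjugation by $B_n$.

\begin{lemma}\label{lemma:nonzero}
If $n\ge6$, then $s_j\ne0$ for all $j\ge1$.
\end{lemma}
\begin{proof}
The case $j=1$ is a computation, given in the Appendix. Suppose that $s_j\neq0$. By Lemma \ref{lemma:dense} the images of $s_1$ and $s_j$ span $Y_2$ and $Y_{j+1}$. For $g\in\Gamma_1$ and $g'\in\Gamma_j$ the commutator lies in $\Gamma_{j+1}$, and its image under $s_{j+1}$ is the Poisson bracket of $s_1(g)$ and $s_j(g')$. The bracket $Y_2\times Y_{j+1}\to Y_{j+2}$ is nonzero, because
\[ \{(y_1\eta_2)^2,(y_2\eta_1)^{j+1}\}=\pm2(j+1)\,y_1\eta_2\,(y_2\eta_1)^j(y_1\eta_1-y_2\eta_2) \]
is not divisible by $\eta\cdot y$.
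\end{proof}

\begin{theorem}\label{theorem:lower}
Let $k\ge1$, $n\ge2(k+1)!+2$ and $N\ge1$.
\begin{enumerate}
\item Some $n$-braid is $(k,N)$-equivalent to the unknot braid $\delta=\sigma_1\cdots\sigma_{n-1}$ and closes to a knot $K$ whose $\sltwo$ loop expansion is $1+V_K^{(k)}\hbar^k+\cdots$ with $V_K^{(k)}\neq0$.
\item For every $\g$ there are two $(k,N)$-equivalent $n$-braids which close to knots with different loop expansions modulo $\hbar^{k+1}$.
\end{enumerate}
Consequently $p_{\g}(k)\ge k+1$ and $p_{\sltwo}(k)=k+1$.
\end{theorem}
\begin{proof}
We may assume $N>k$. We first find $g\in\Gamma_k$ with $s_k(g)\ne0$ which is $(k,N)$-equivalent to $1$.

Let $M$ be $\bigoplus_{p\le k}\cH_p/I^N\cH_p$, with scalars extended to $\C(x_1,\dots,x_k)$. Filter it by the powers of $I$. The quotients are sums of copies of the $\cH_p/I\cH_p$. Filter each copy by the powers of the augmentation ideal of the commutative algebra $(\Sh_p/I)^{\otimes(n-1)}$. By Lemma \ref{lemma:classical} we get a finite invariant flag $(M_a)$ such that $\Gamma_1$ acts trivially on the quotients. These have dimension at most $r=k!\binom{n+k-2}{k}$.

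Let $U_i$ be the group of braids $g$ with $(g-1)M_a\subset M_{a-i}$ for all $a$. Then $\Gamma_1\subset U_1$, and $U_i$ acts trivially on $M$ for large $i$. For $i\ge1$ the map $g\mapsto g-1$ embeds $U_i/U_{i+1}$ equivariantly in
\[ \bigoplus_a\Hom(M_a/M_{a-1},M_{a-i}/M_{a-i-1}), \]
a sum of representations of dimension at most $r^2$. On the other hand, the assumption on $n$ gives
\[ \dim Y_{k+1}=\binom{n+k-1}{k+1}^2-\binom{n+k-2}{k}^2>r^2 . \]

Let $\mathfrak a\subset\Z[B_n]$ be the ideal of elements which vanish in all representations of dimension at most $r^2$. By the Amitsur--Levitzki theorem \cite{al}, the standard multilinear polynomial of degree $2r^2$ vanishes on matrices of size at most $r^2$, but not on larger ones. Its values on braids lie in $\mathfrak a$. The braids span $\End Y_{k+1}$ by Lemma \ref{lemma:dense}, so $\mathfrak a$ does not kill $Y_{k+1}$. By irreducibility it kills no nonzero vector.

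Now let $g\in\Gamma_k\cap U_i$ have $s_k(g)\neq0$. For $i=1$ such an element exists by Lemma \ref{lemma:nonzero}. Choose $\sum c_l\gamma_l\in\mathfrak a$ which does not kill $s_k(g)$. Then $\prod_l\gamma_lg^{c_l}\gamma_l^{-1}$ lies in $\Gamma_k\cap U_{i+1}$ and has nonzero $s_k$. Repeating this step gives the desired $g$. It is a pure braid with $e(g)=0$, since its Burau matrix is trivial.

(1) Write the action of $g$ as $1+\hbar^kh+\cdots$. Since $N>k$, the operator $h$ kills the polynomials of degree at most $k$. So it is homogeneous of order $k+1$, and we identify it with its restriction to $\Sym^{k+1}H$. Let $\sB$ and $G$ be the matrices of $\delta$. The sum over graphs in the proof of Theorem \ref{theorem:main} gives
\[ Z_{g\delta}-Z_{\delta}=\hbar^k\,\frac{\tr\bigl(h\cdot\Sym^{k+1}(\sB G)\bigr)}{\det(1-t\sB)}+O(\hbar^{k+1}). \]
By (\ref{eqn:main}), the closure of $g\delta$ has loop expansion $1+\hbar^k\tr(h\cdot\Sym^{k+1}X)|_{x=1/z}+\cdots$, where $X=\sB(1-\sB)^{-1}$.

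The module $\End(\Sym^{k+1}H)=Y_0\oplus\dots\oplus Y_{k+1}$ is multiplicity free, and the decomposition is orthogonal for the trace form. The operator $h$ has a nonzero component in $Y_{k+1}$, so the span of its conjugates contains $Y_{k+1}$. The matrix $X$ is not scalar, so $(y\cdot X\eta)^{k+1}$ is not divisible by the irreducible quadric $\eta\cdot y$. This says that $\Sym^{k+1}X$ also has a nonzero component in $Y_{k+1}$. Hence the trace is nonzero after replacing $g$ by a suitable conjugate.

(2) The series $Z_{\beta}$ of $\sltwo$ is the part of that of $\g$ supported on the multiples of a short simple root. So for $\g$ we have $Z_{g\delta}-Z_{\delta}=\hbar^jf(t;x)+\cdots$ with $j\le k$ and $f\neq0$. The full twist acts on null vectors through the ribbon element. By Proposition \ref{prop:quantum} it therefore acts in degree $\nu$ by the scalar $x^{n\nu}q^{(\nu,\nu-2\rho)/2}$. Multiplying both braids by its $l$-th power replaces $f(t;x)$ by $f(x^{nl}t;x)$. For large $l$ we have $f(x^{nl};x)\ne0$. Then (\ref{eqn:main}) shows that the two loop expansions differ at order $\hbar^j$.
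\end{proof}

\subsection{Two points and the $2$-loop polynomial}

For $k=1$ the functional equation (\ref{eqn:functional}) closes the gap between our bounds. We use two known facts about the $2$-loop polynomial of the Kontsevich invariant \cite{ro3}. Together with the Alexander polynomial it determines $V_K^{(1)}$ for every $\g$. Conversely, it is determined by the Alexander polynomial and the term $V_K^{(1)}$ for $\slthree$.

\begin{theorem}
There is $N$ such that knots which are closures of $(2,N)$-equivalent braids have the same $2$-loop polynomial. Hence $p_{\g}(1)=2$ for every $\g$.
\end{theorem}
\begin{proof}
Let $\g=\slthree$, with positive roots $\alpha_1,\alpha_2$ and $\alpha_3=\alpha_1+\alpha_2$. Choose $N$ so that $(2,N)$-equivalent braids have the same $T_1$ and $T_2$ modulo $\hbar^2$. Let $g$ be $(2,N)$-equivalent to $1$, and let $\beta$ close to a knot. It suffices to show that $Z_{g\beta}\equiv Z_{\beta}$ modulo $\hbar^2$.

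By (\ref{eqn:count}), the only graphs of order at most one which contain a vertex with $j+b>2$ consist of a single vertex $\Phi_{1,2,2}$. The vertices of $g$ with $j+b\le2$ are those of the identity. So the composition rule in the proof of Lemma \ref{lemma:adm} (1) shows that the vertices $\Phi_{1,2,2}$ of $g\beta$ and $\beta$ differ by that of $g$, with $\eta_{\alpha}$ replaced by $\sB_{\alpha}\eta_{\alpha}$. Moreover $g\equiv1$ modulo $\hbar^2$ in degrees of height at most two, because $T_p$ vanishes there for $p\ge3$. Therefore
\[ Z_{g\beta}/Z_{\beta}=1+\hbar f+O(\hbar^2),\qquad f=f_{13}+f_{23}+f_{33}, \]
where $f_{ij}$ is bilinear in $\sB_{\alpha_i}G_{\alpha_i}$ and $\sB_{\alpha_j}G_{\alpha_j}$, with coefficients depending only on $g$ and $x$. By (\ref{eqn:functional}), $f$ is invariant under the simultaneous action of $W$ on $t$ and $x$.

Work in the torus of the variable $t$ over an algebraic closure of $\C(x_1,x_2)$. The poles of $f$ lie on the curves $D_i=\{\det(1-t^{\alpha_i}\sB_{\alpha_i})=0\}$, each a union of level sets of $t^{\alpha_i}$. Call $\beta$ \emph{generic} if $D_1\cap D_2\cap D_3$ is empty, and assume this for the moment. Near a point of $D_1\cap D_2$, the function $f$ is a sum of two functions, each with poles in only one of the three directions. Since $W$ permutes the pairs of directions transitively, the same is true near every point. So the double principal parts of $f_{13}$, in the coordinates $t^{\alpha_1},t^{\alpha_3}$, all vanish. An entry of $G_{\alpha}$ is a rational function of $t^{\alpha}$ which is zero at $0$ and bounded at $\infty$, and such a function is determined by its principal parts. Hence $f_{13}=0$, and likewise $f_{23}=0$. Now $f=f_{33}$ depends on $t$ only through $t^{\alpha_3}$. By invariance it is constant in $t$, so it is zero.

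Finally, let $\beta$ run over a coset of the pure braid group. The triples $(\sB_{\alpha_1},\sB_{\alpha_2},\sB_{\alpha_3})$ have irreducible Zariski closure. Indeed, the pure braid group is generated by conjugates of $\sigma_1^2$. Each of them is diagonalizable with eigenvalues generating a torsion free group, so its powers have connected closure. Genericity is the nonvanishing of a resultant. At $x_2=1$ this resultant is nonzero unless the ratio of two eigenvalues of $\sB_{\alpha_1}$ is a nontrivial $n$-th root of unity. So by Lemma \ref{lemma:dense} the coset contains generic braids, and their triples are dense. As $f$ is a rational function of $t$ and the triple, $f=0$ for all $\beta$.
\end{proof}

\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{0}

\section{Appendix: Bigelow's braid in the representation $L_{n,2}$}

We show that $s_1\ne0$ for $n\ge6$. We use, up to conjugation, the element of the Burau kernel of $B_6$ found by Bigelow \cite{big1}. Put
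\[ \psi=\sigma_2^{-1}\sigma_1^3\sigma_2^{-1}\sigma_4\sigma_5^{-3}\sigma_4,\qquad\tau=\psi\sigma_3\psi^{-1},\qquad g=\sigma_3\tau\sigma_3^{-1}\tau^{-1}. \]
A bar denotes the substitution $(x,q)\mapsto(x^{-1},q^{-1})$. We write $\equiv$ for equality modulo the monomials which contain a variable other than $y_2,y_3,y_4$. Applying (\ref{eqn:lawrence}) gives
\begin{align*}
\psi(y_3)&\equiv\bar r_1y_2+y_3+r_1y_4,\qquad\qquad\psi^{-1}(y_3)\equiv x^{-1}r_1y_2+y_3+x\bar r_1y_4,\\
\psi(y_3^2)&\equiv\bar r_2y_2^2+y_3^2+r_2y_4^2+(1+q)(\bar r_1y_2y_3+r_1y_3y_4+r_1\bar r_1y_2y_4),
\end{align*}
where $r_1=-x^2+2x-1+x^{-1}$ and
\[ r_2=r_1^2+\hbar\,(x^4-2x^3+2x^2-x-1+3x^{-1}-2x^{-2})+O(\hbar^2). \]
On $H$ we have $\sigma_3=1+y_3\otimes\xi$, where $\xi$ takes the values $x,\,-1-x,\,1$ on $y_2,y_3,y_4$ and vanishes on the other $y_i$. Since $x\bar r_1+r_1=1+x$, we get $\xi(\psi^{\pm1}y_3)=0$. So $\sigma_3$ and $\tau$ commute on $H$, and $g\in\Gamma_1$.

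Define a linear form $\Xi$ on $L_{n,2}$ by
\begin{align*}
\Xi(y_2^2)&=qx^2(x-1),&\Xi(y_3^2)&=(1+qx)(qx^2-1),&\Xi(y_4^2)&=q(x-1),\\
\Xi(y_2y_3)&=-x(qx^2-1),&\Xi(y_3y_4)&=-(qx^2-1),&\Xi(y_2y_4)&=x(qx-1),
\end{align*}
and by zero on the other monomials. Put $\mu=qx^2$, $v=\psi(y_3)$ and $V=\psi(y_3^2)$. By (\ref{eqn:lawrence}), $\Xi\sigma_3=\mu\Xi$ and $\tau V=\mu V$. The formulas above yield
\[ \Xi(V)=2\hbar\,(x-1)^3(x^2-x^{-2})+O(\hbar^2). \]
At $\hbar=0$ we have $V=v^2$, and $\Xi$ is $x-1$ times evaluation at $\xi$. Since $\xi(v)=0$, both $\Xi(\tau-1)$ and $(\sigma_3^{-1}-1)V$ are divisible by $\hbar$. Therefore
\[ \Xi\bigl((g-1)V\bigr)=\Xi\bigl((\tau\sigma_3^{-1}-1)V\bigr)=(\mu+\mu^{-1}-2)\,\Xi(V)+O(\hbar^2), \]
which is nonzero modulo $\hbar^2$. The coefficient of $\hbar$ on the left is $2(x-1)$ times the value of $s_1(g)$ at the point $(y,\eta)=(\xi,v)$ of the quadric $\eta\cdot y=0$. Hence $s_1(g)\ne0$.

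\end{document}
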